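\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\tprod}{{\textstyle\prod}}

\begin{document}

\title[Invariant lines]{Invariant lines of vector fields\\ in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible number of isolated invariant lines of a polynomial vector field of degree $n$ in dimension 3. It is $7n^2-5n+1$ on $\C^3$ and $7n^2-2n+1$ on $\p^3$.
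\end{abstract}

\maketitle

How many straight lines can be invariant under a polynomial system of differential equations of given degree? Over $\C$ the answer is known in the plane \cite{AGL, Per}, and the method extends to invariant hyperplanes \cite{LM}. Lines in 3-space are the first case where the invariant objects are neither points nor hypersurfaces. We answer the question in this case.

\begin{defn}\label{main.defn}
Let $u=(u_1,u_2,u_3)$ be a polynomial vector field on $\C^3$. Its {\it degree} is $\max\deg u_i$. A line $\ell\subset\C^3$ is {\it invariant} if $u(y)$ is parallel to $\ell$ for every $y\in\ell$. We allow $u$ to vanish along $\ell$.

For the projective version set $V=\C^4$, and let $v:V\to V$ be given by forms of degree $n\geq 1$. We call $v$ a {\it foliation of degree $n$} on $\p^3=\p(V)$ if the 6 coordinates of
$$
\omega(x):=x\wedge v(x)
\eqno{(\ref{main.defn}.1)}
$$
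have no common factor. Thus the {\it singular set} $\Sigma:=(\omega=0)\subset\p^3$ has dimension $\leq 1$. A linear subspace $\p(\Lambda)$ is {\it invariant} if $v(\Lambda)\subset\Lambda$.

In both settings an invariant line is {\it isolated} if it is not a limit of other invariant lines. Invariance is an algebraic condition, so there are finitely many isolated ones. If the total number of invariant lines is finite, then all of them are isolated.
\end{defn}

\begin{thm}\label{affine.thm}
Let $u$ be a polynomial vector field of degree $n\geq 1$ on $\C^3$ whose components have no common factor. Then the number of isolated invariant lines of $u$ is at most
$$
7n^2-5n+1.
$$
\end{thm}

We derive this from its projective counterpart.

\begin{thm}\label{proj.thm}
Let $v$ be a foliation of degree $n$ on $\p^3$.
\begin{enumerate}
\item There are at most $7n^2-2n+1$ isolated invariant lines.
\item If $\Pi_0$ is an invariant plane, then at most $7n^2-5n+1$ of them are not contained in $\Pi_0$.
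\end{enumerate}
\end{thm}

Nothing further is assumed about the singularities; $\Sigma$ may contain curves and may be non-reduced. All three bounds are attained for every $n$.

\begin{exmp}\label{power.exmp}
Let $n\geq 2$, set $q=n-1$ and take $v=(x_0^n,x_1^n,x_2^n,x_3^n)$. Choose nonzero vectors $a,b\in V$ with disjoint supports whose nonzero entries are $q$th roots of unity. Then $v(\lambda a+\mu b)=\lambda^na+\mu^nb$, so $a$ and $b$ span an invariant line. Sorting by the size of the union of the supports, we find
$$
7q^2+12q+6=7n^2-2n+1
$$
such lines. There are no others. Indeed, the vectors $(x_i)$, $(x_i^n)$, $(x_i^{2n-1})$ are linearly dependent along any invariant line; see Paragraph \ref{theta.say}. By Vandermonde, the nonzero numbers among the $x_i^q$ then take at most 2 values, and this condition describes the union of the lines just listed.

Exactly $3n$ of the lines lie in the plane $x_0=0$. Hence the system
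$$
\dot y_i=y_i^n-y_i\qquad (i=1,2,3)
$$
has exactly $7n^2-5n+1$ invariant lines. For $n=1$ take $v=(0,x_1,2x_2,3x_3)$, which has 6 invariant lines, 3 of them affine.

For $n\leq 3$ all these lines are real. So the maximum for quadratic systems on $\R^3$ is 19, and for cubic systems it is 49.
\end{exmp}

A morphism $f:\p^3\to\p^3$ given by forms $v_i$ of degree $n\geq 2$ cannot fix a curve pointwise, so $v$ is a foliation. Its invariant lines are those with $f(\ell)=\ell$.

\begin{cor}
An endomorphism of $\p^3$ given by forms of degree $n\geq 2$ has at most $7n^2-2n+1$ isolated invariant lines. Equality holds for the $n$th power map. \qed
\end{cor}

\begin{say}[Relation to earlier work]
Art\'es, Gr\"unbaum and Llibre \cite{AGL} showed that a planar system of degree $n$ with finitely many invariant lines has at most $3n-1$ of them. Pereira \cite{Per} obtained the sharp bound $3n$ on $\p^2$ from the curve of inflection points of the trajectories, and developed the general theory of such {\it extactic} loci. Llibre and Medrado \cite{LM} used the corresponding determinant to count invariant hyperplanes. Our starting point, the inflection locus, comes from these works, and Example \ref{power.exmp} is the obvious analog of the standard planar example.

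For lines in 3-space, B\'ezout's theorem on the Grassmannian gives a bound of order $n^4$. We do not know of an earlier sharp bound.

There is a parallel problem about lines on a smooth surface of degree $d$, where Salmon's flecnodal curve takes the place of the inflection locus; see \cite{Seg, BR}. There the resulting upper bound grows like $11d^2$, while the Fermat surface has only $3d^2$ lines.
\end{say}

\begin{say}[Why dimension 3 is different]
On $\p^2$ the inflection points are the zeros of a single form of degree $3n$. If this form is nonzero, then every invariant line gives one of its factors. If it is zero, then all trajectories are straight.

On $\p^3$ the inflection points are defined by the maximal minors of a $3\times 4$ matrix. When they form a curve, its degree is $7n^2-2n+1$ by Giambelli's formula, and (\ref{proj.thm}.1) is immediate. However, they can fill a surface $W$ that is crossed by the trajectories. This does not force the existence of infinitely many invariant lines, and Giambelli's formula says nothing about the lines on $W$. Most of the proof is devoted to these lines.
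\end{say}

\begin{say}[Plan of the proof]\label{plan.say}
Let $w$ be the degree of $W$, counted with multiplicities.

(\ref{plan.say}.1) An isolated invariant line either lies in the indeterminacy locus of the tangent lines or osculating planes of the trajectories, or it lies in the curve where $v$ is tangent to a component of $W$; see Section \ref{infl.sec}.

(\ref{plan.say}.2) We cut with a general plane and resolve the indeterminacies. A Chern class identity bounds the number of base points; see Section \ref{plane.sec}.

(\ref{plan.say}.3) If $w<2n$, then B\'ezout's theorem is accurate enough for the tangency curve; see Section \ref{small.sec}.

(\ref{plan.say}.4) If $w\geq 2n$, then $\Sigma$ contains a curve, which absorbs a large part of the tangencies. We have two local estimates for this part. One comes from the contact of the trajectories with their tangent lines, the other from the genus drop at the singular points of the plane section of $W$. A weighted average of the two finishes the count in Section \ref{large.sec}. The estimates are proved in Section \ref{local.sec}.

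In dimensions $\geq 4$ we obtain only a conditional result; see Section \ref{higher.sec}.
\end{say}

\section{The inflection locus}\label{infl.sec}

\begin{say}[Osculating planes]\label{theta.say}
Fix a foliation $v$ of degree $n$. For a polynomial $G$ write $v(G):=\sum_j v_j\,\partial G/\partial x_j$, and set $v':=\bigl(v(v_0),\dots,v(v_3)\bigr)$. A {\it trajectory} is a local solution $c(\tau)\in V$ of $\dot c=v(c)$; it satisfies $\ddot c=v'(c)$. Set
$$
\Theta(x):=x\wedge v(x)\wedge v'(x)\in {\textstyle\bigwedge^3}V\cong V^*.
\eqno{(\ref{theta.say}.1)}
$$
Its 4 coordinates are forms of degree $3n$.

If $\ell=\p(\Lambda)$ is an invariant line, then a trajectory that starts in $\Lambda$ stays there. Hence $\Theta$ vanishes on $\ell$. Also, if a form $G$ vanishes on $\ell$, then so does $v(G)$.

When $\Theta$ is not identically 0, write
$$
\Theta=F\cdot\eta\qtq{and} F=\tprod_i F_i^{\mu_i},
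\eqno{(\ref{theta.say}.2)}
$$
where the coordinates of $\eta$ have no common factor and the $F_i$ are irreducible and pairwise non-proportional. Set
$$
W_i:=(F_i=0),\quad d_i:=\deg F_i,\quad w:=\deg F,\quad t:=\deg\eta=3n-w.
$$
The linear form $\eta(x)$ vanishes on $x$ and on $v(x)$; in particular $t\geq 1$. At a general point it defines the osculating plane of the trajectory. Let $J$ be the set of indices $i$ such that $F_i$ does not divide $v(F_i)$.
\end{say}

\begin{lem}\label{isolated.lem}
Let $\ell\not\subset\Sigma$ be an isolated invariant line. Then $\Theta\not\equiv 0$, and $\ell\subset W_i$ implies that $i\in J$.
\end{lem}

Proof. Otherwise $\ell\subset Z$, where either $Z=\p^3$ and $\Theta\equiv 0$, or $Z=W_i$ with $i\notin J$. In both cases a trajectory $c$ that starts over $Z\setminus\Sigma$ stays over $Z$, hence $c\wedge\dot c\wedge\ddot c=0$. So the derivative of $c\wedge\dot c$ is proportional to $c\wedge\dot c$, and the span of $c,\dot c$ is constant. Thus $x$ and $v(x)$ span an invariant line for every $x\in Z\setminus\Sigma$. Letting $x\in Z\setminus\ell$ tend to a point of $\ell\setminus\Sigma$, we see that $\ell$ is not isolated. \qed

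\begin{defn}\label{kinds.defn}
Assume that $\Theta\not\equiv 0$. An isolated invariant line is of the {\it first kind} if it lies in $\Sigma\cup(\eta=0)$, and of the {\it second kind} otherwise. Let $L_1$ and $L_2$ be the numbers of these lines.

By Lemma \ref{isolated.lem}, a line of the second kind is contained in the curve $\bigl(F_i=v(F_i)=0\bigr)$ for some $i\in J$.
\end{defn}

\section{A general plane section}\label{plane.sec}

We assume from now on that $\Theta\not\equiv 0$, except in Paragraph \ref{zero.say}.

\begin{say}[Choice of the plane]\label{setup.say}
Choose a smooth projective 3-fold $X$ and a birational morphism $X\to\p^3$ such that the ideals generated by the coordinates of $\omega$ and by those of $\eta$ both become invertible on $X$. Then $\omega$ gives a morphism from $X$ to the Grassmannian of lines, and $\eta$ gives a morphism $X\to\p(V^*)$.

Let $\Pi=(h=0)$ be a general plane and $Y\subset X$ its preimage. We may assume the following.
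\begin{enumerate}
\item $Y$ is smooth, $Y\to\Pi$ is birational, and $\Pi$ meets $\Sigma\cup(\eta=0)$ in a finite set.
\item The isolated invariant lines $\ell$ meet $\Pi$ in distinct points $P_\ell$, and $P_\ell\in\Sigma$ only if $\ell\subset\Sigma$. If an invariant plane $\Pi_0$ is given, then $P_\ell\in\Pi_0$ only if $\ell\subset\Pi_0$.
\item The curves $\Gamma_i:=W_i\cap\Pi$ are irreducible, reduced and distinct. If $i\in J$, then $v(F_i)$ is not identically 0 on $\Gamma_i$.
\item The degree $n$ form $h\circ v$ is not identically 0 on any $\Gamma_i$.
\item The fiber of $X\to\p(V^*)$ over the point $[\Pi]$ is finite or empty.
\end{enumerate}
Here (1--3) follow from Bertini's theorems and general position, and (5) holds since $\dim X=3$. For (4), note that the pairs $(x,\Pi)$ with $x\in W_i\cap\Pi$ form an irreducible 4-fold, on which $h(v(x))=0$ is a proper closed condition since $W_i\not\subset\Sigma$.
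\end{say}

\begin{say}[Multiplicities]\label{mult.say}
The morphism $Y\to\Pi$ is a sequence of point blow-ups. We let $p$ run through their centers, including the infinitely near ones, and write $p\to P$ if $p$ is equal to, or lies over, the point $P\in\Pi$. Let $E_p$ be the total transform on $Y$ of the exceptional curve of $p$, and $H$ the pull-back of a line. These classes are pairwise orthogonal, with $H^2=1$ and $E_p^2=-1$.

The ideals of $\omega$ and $\eta$ pull back to $\cO_Y(-\sum m_pE_p)$ and $\cO_Y(-\sum r_pE_p)$, where $m_p,r_p\geq 0$ are integers. The classes
$$
T:=(n+1)H-\tsum_p m_pE_p\qtq{and} N:=tH-\tsum_p r_pE_p
$$
are base point free. If $P\in\Sigma$, then $P$ is a center and $m_P\geq 1$; otherwise $m_p=0$ for all $p\to P$. The same holds for $(\eta=0)$ and the $r_p$.

The point, the tangent line and the osculating plane give subbundles
$$
\cO_Y(-H)=S_1\subset S_2\subset S_3\subset V\otimes\cO_Y
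$$
with $c_1(S_2)=-T$ and $c_1(S_3)=-N$. The 4 successive quotients have classes
$$
-H,\quad H-T,\quad T-N,\quad N.
\eqno{(\ref{mult.say}.1)}
$$
\end{say}

\begin{lem}\label{chern.lem}
The multiplicities satisfy
\begin{enumerate}
\item $\sum_p (m_p^2-m_pr_p+r_p^2)=t^2-(n+1)t+n^2+n+1$,
\item $\sum_p r_p^2\leq t^2-t+1$,
\item $\sum_p m_p(m_p-r_p)\geq n(n+1-t)$.
\end{enumerate}
\end{lem}

Proof. The second Chern character of $V\otimes\cO_Y$ is 0, so the squares of the classes (\ref{mult.say}.1) add up to 0. Since $H\cdot T=n+1$, this says that
$$
T^2-T\cdot N+N^2=n.
$$
Expanding gives (1).

Write $\Pi=\p(U)$. The rank 2 bundle $B:=(U\otimes\cO_Y)/S_1$ has $c_1(B)=H$ and $c_2(B)=1$. The map $B\to (V\otimes\cO_Y)/S_3=\cO_Y(N)$ vanishes exactly where $S_3=U$, and this is a finite set by (\ref{setup.say}.5). Therefore
$$
0\leq c_2\bigl(B^*(N)\bigr)=N^2-t+1,
$$
which is (2). Subtracting (2) from (1) gives (3). \qed
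\medskip

Let $k_{ip}$ be the multiplicity at $p$ of the birational transform of $\Gamma_i$. Set
$$
f_p:=\tsum_i\mu_ik_{ip},\qquad k_p:=\tsum_{i\in J}k_{ip},\qquad e_i:=\tsum_p k_{ip}m_p.
$$
Note that $k_p\leq f_p$.

\begin{lem}\label{curves.lem}
For every $i$ and every $P\in\Pi$ we have
\begin{enumerate}
\item $e_i\leq nd_i$,
\item $\sum_{p\to P}f_pm_p\geq\sum_{p\to P}m_p(2m_p-r_p)$.
\end{enumerate}
\end{lem}

Proof. The contraction of $\omega$ with $h$ is $h(x)v(x)-h(v(x))x$. So, locally on $\Pi$, the form $h\circ v$ lies in the ideal of $\omega$. It therefore defines an effective divisor of class $nH-\sum m_pE_p$ on $Y$. By (\ref{setup.say}.4) this divisor does not contain the birational transform of $\Gamma_i$. Their intersection number is $nd_i-e_i$, proving (1).

For (2) we may assume that $x_0\neq 0$ at $P$. Write
$$
v=ax+y\qtq{where} a=v_0/x_0 \qtq{and} y_j=(x_0v_j-x_jv_0)/x_0.
\eqno{(\ref{curves.lem}.3)}
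$$
The $y_j$ lie in the ideal of $\omega$. If $Dv$ is the Jacobian matrix of $v$, then Euler's formula gives $v'=nav+Dv\cdot y$. Hence
$$
F\eta=\Theta=x\wedge y\wedge(Dv\cdot y),
$$
and the coordinates of $F\eta$ lie in the square of the ideal of $\omega$. Comparing orders along the exceptional curves over $P$ shows that
$$
\tsum_{p\to P}(f_p+r_p-2m_p)E_p
$$
is effective. Its intersection number with the base point free class $T$ is thus $\geq 0$, which is (2). \qed

\begin{say}[The case $\Theta\equiv 0$]\label{zero.say}
Here all isolated invariant lines lie in $\Sigma$ by Lemma \ref{isolated.lem}. Carry out the above construction with $\omega$ alone. The bundle $(V\otimes\cO_Y)/S_2$ is globally generated, so its second Chern class $T^2-n$ is $\geq 0$. Hence the number of lines in $\Sigma$ is at most
$$
\tsum_p m_p^2=(n+1)^2-T^2\leq n^2+n+1\leq 7n^2-5n+1.
$$
This proves both parts of Theorem \ref{proj.thm} when $\Theta\equiv 0$.
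\end{say}

\section{Counting lines when $w<2n$}\label{small.sec}

\begin{say}[All lines]\label{small.say}
Every summand in (\ref{chern.lem}.1) is $\geq 0$. If $\ell$ is of the first kind, then the summand with $p=P_\ell$ is $\geq 1$. Substituting $t=3n-w$ gives
$$
L_1\leq 7n^2-2n+1-w(5n-1-w).
\eqno{(\ref{small.say}.1)}
$$
By Definition \ref{kinds.defn} and B\'ezout's theorem,
$$
L_2\leq\tsum_{i\in J}d_i(d_i+n-1)\leq w(w+n-1).
\eqno{(\ref{small.say}.2)}
$$
Therefore
$$
L_1+L_2\leq 7n^2-2n+1-2w(2n-w),
\eqno{(\ref{small.say}.3)}
$$
which proves (\ref{proj.thm}.1) for $w<2n$.
\end{say}

\begin{say}[Lines outside an invariant plane]\label{small.plane.say}
Let $w<2n$ and let $\Pi_0=\p(U_0)$ be an invariant plane. We need to save $3n$.

If $\Pi_0$ is one of the $W_i$, then $w\geq 1$ and $i\notin J$. So we can replace $w$ by $w-1$ in (\ref{small.say}.2), which lowers that bound by $2w+n-2$. The total saving is
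$$
2w(2n-w)+2w+n-2=2w(2n+1-w)+n-2\geq 5n-2\geq 3n.
$$

Otherwise $\Theta$ is not identically 0 on $\Pi_0$. For $x\in U_0$ the vectors $x,v(x),v'(x)$ lie in $U_0$, so the osculating plane at a general point of $\Pi_0$ is $\Pi_0$ itself. Hence $N$ has degree 0 on the birational transform of the line $\lambda:=\Pi\cap\Pi_0$. That is, $\sum r_p=t$, where we sum over the centers that lie on the successive transforms of $\lambda$.

For integers $m,r\geq 0$ we have $m^2-mr+r^2\geq r$. This is clear for $r\leq 1$, and for $r\geq 2$ the left side is at least $\frac34r^2$. So these centers contribute at least $t$ to (\ref{chern.lem}.1). None of them is a point $P_\ell$ with $\ell\not\subset\Pi_0$. If we count only such lines, the total saving is at least
$$
t+2w(2n-w)\geq t+w=3n.
$$
This proves (\ref{proj.thm}.2) for $w<2n$.
\end{say}

\section{Counting lines when $w\geq 2n$}\label{large.sec}

In this range (\ref{small.say}.3) can be far too weak.

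\begin{exmp}
Let $\langle\ ,\ \rangle$ be a nonzero skew form on $V$ and assume that $\langle x,v(x)\rangle\equiv 0$. That is, $v$ is tangent to a contact structure or to a pencil of planes. Differentiating along $v$ gives $\langle x,v'(x)\rangle\equiv 0$. So, if $\Theta\not\equiv 0$, then $\eta(x)$ is a constant multiple of $\langle x,\ \rangle$ and $w=3n-1$. The right side of (\ref{small.say}.3) is then about $13n^2$.
\end{exmp}

\begin{say}[Tangency forms]\label{s.say}
For $i\in J$ set
$$
s_i:=v(F_i)^{\mu_i}\cdot\tprod_{j\neq i}F_j^{\mu_j}.
$$
This form has degree $w+\mu_i(n-1)$. It vanishes on every invariant line contained in $W_i$, but not on $\Gamma_i$.

Let $\gamma$ be a branch of $\Gamma_i$. Write $\ord_\gamma\omega$ for the smallest order of vanishing on $\gamma$ of a coordinate of $\omega$, and define $\ord_\gamma\eta$ in the same way. Summing over the branches of $\Gamma_i$ at a point $P$, we have
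$$
\tsum_\gamma\ord_\gamma\omega=\tsum_{p\to P}k_{ip}m_p
\qtq{and}
\tsum_\gamma\ord_\gamma\eta=\tsum_{p\to P}k_{ip}r_p.
\eqno{(\ref{s.say}.1)}
$$
For $P\in\Sigma\cap\Pi$ define
$$
b(P):=\tsum_{i\in J}\tsum_\gamma\bigl(\ord_\gamma s_i-\mu_i\ord_\gamma\omega\bigr),
$$
where $\gamma$ again runs through the branches of $\Gamma_i$ at $P$.
\end{say}

The following estimates are proved in Section \ref{local.sec}.

\begin{prop}\label{local.prop}
For every $P\in\Sigma\cap\Pi$ we have
\begin{enumerate}
\item $b(P)\geq\sum_{p\to P}k_p(2m_p-r_p)$,
\item $b(P)\geq\sum_{p\to P}k_p(k_p-1)$.
\end{enumerate}
\end{prop}

\begin{say}[Lines of the second kind]\label{second.say}
Assume that $w\geq 2n$. A line $\ell\subset W_i$ of the second kind gives a zero $P_\ell$ of $s_i$ on $\Gamma_i\setminus\Sigma$. Count the zeros of $s_i$ on $\Gamma_i$ by B\'ezout's theorem and remove those on $\Sigma$. This gives
$$
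L_2\leq\tsum_{i\in J}\Bigl(d_iw+\mu_i\bigl((n-1)d_i-e_i\bigr)\Bigr)-\tsum_P b(P).
\eqno{(\ref{second.say}.1)}
$$
Here and below $P$ runs through $\Sigma\cap\Pi$. By (\ref{curves.lem}.1) we have $2e_i\leq d_iw$. So the $i$th summand in (\ref{second.say}.1) is at most
$$
\mu_i\bigl(d_i(w+n)-3e_i\bigr)+2e_i,
$$
the difference being $(\mu_i-1)(d_iw-2e_i)+\mu_id_i$. For $i\notin J$ we may add the terms $\mu_i\bigl(d_i(w+n)-3e_i\bigr)$, since they are $\geq 0$ by (\ref{curves.lem}.1). Now
$$
\tsum_i\mu_id_i=w,\qquad \tsum_i\mu_ie_i=\tsum_pf_pm_p,\qquad \tsum_{i\in J}e_i=\tsum_pk_pm_p.
$$
We conclude that
$$
L_2\leq w(w+n)-\tsum_P g(P),
\eqno{(\ref{second.say}.2)}
$$
where
$$
g(P):=b(P)+\tsum_{p\to P}(3f_p-2k_p)m_p.
$$
\end{say}

\begin{lem}\label{gain.lem}
For every $P\in\Sigma\cap\Pi$ we have
$$
g(P)+\tsum_{p\to P}r_p^2\ \geq\ 1+5\tsum_{p\to P}m_p(m_p-r_p).
$$
\end{lem}

Proof. All sums are over $p\to P$. If $\eta(P)\neq 0$, then the $r_p$ are 0. By (\ref{local.prop}.1) and (\ref{curves.lem}.2),
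$$
g(P)\geq 3\tsum f_pm_p\geq 6\tsum m_p^2\geq 1+5\tsum m_p^2.
$$

If $\eta(P)=0$, take $\frac34$ of (\ref{local.prop}.1) and $\frac14$ of (\ref{local.prop}.2) to get
$$
g(P)\geq\tsum\bigl(3f_p-\tfrac12k_p\bigr)m_p+\tfrac14\tsum k_p(k_p-1-3r_p).
$$
For integers $k,r\geq 0$ we have $k(k-1-3r)+4r^2\geq 0$. Indeed, the left side is $k(k-1)$ if $r=0$, and it is at least $(k-2r)^2$ if $r\geq 1$. Using also $k_p\leq f_p$ and (\ref{curves.lem}.2), we obtain
$$
g(P)+\tsum r_p^2\geq\tfrac52\tsum f_pm_p\geq 5\tsum m_p(m_p-r_p)+\tfrac52\tsum m_pr_p.
$$
The last sum is at least $m_Pr_P\geq 1$. \qed

\begin{say}[End of the proof of Theorem \ref{proj.thm}]\label{end.say}
It remains to treat the case $w\geq 2n$, that is, $1\leq t\leq n$. If $\ell$ is of the first kind, then either $P_\ell\in\Sigma$, or $P_\ell$ is a center outside $\Sigma$ with $r_{P_\ell}\geq 1$. Thus
$$
L_1\leq\tsum_p r_p^2+\tsum_P\Bigl(1-\tsum_{p\to P}r_p^2\Bigr).
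$$
Add this to (\ref{second.say}.2) and apply Lemma \ref{gain.lem}, recalling that $m_p=0$ unless $p$ lies over $\Sigma$. Then (\ref{chern.lem}.2--3) give
$$
\begin{array}{rcl}
L_1+L_2&\leq& w(w+n)+\sum_pr_p^2-5\sum_pm_p(m_p-r_p)\\[2pt]
&\leq&(3n-t)(4n-t)+(t^2-t+1)-5n(n+1-t)\\[2pt]
&=&7n^2-5n+1-t-2t(n-t).
\end{array}
$$
This is less than $7n^2-5n+1$, so both parts of the theorem hold. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{affine.thm}]
Homogenize the $u_i$ to forms $v_i$ of degree $n$ and set $v=(0,v_1,v_2,v_3)$. The invariant lines of $u$ are the invariant lines of $v$ that do not lie in the plane $x_0=0$. The $v_i$ have no common factor, and the $x_0v_i$ are among the coordinates of $\omega$. So the greatest common divisor of these coordinates is $1$ or $x_0$.

In the first case $v$ is a foliation with invariant plane $x_0=0$, and (\ref{proj.thm}.2) applies.

In the second case the degree $n$ part of $u$ is $a\cdot(x_1,x_2,x_3)$ for a form $a$ of degree $n-1$. Then $v-ax=x_0\tilde v$, where $\tilde v$ has degree $n-1$ and the same affine invariant lines. If $n\geq 2$, then $\tilde v$ is a foliation, and (\ref{proj.thm}.1) gives the smaller bound $7(n-1)^2-2(n-1)+1$. If $n=1$, then $\tilde v$ is a nonzero constant. Its invariant lines are the lines through a point, and none of them is isolated. \qed
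\end{say}

\begin{rem}
If equality holds in (\ref{proj.thm}.1), then the proof shows that $\Theta\not\equiv 0$, that $w=0$, and that every point of $\Pi\cap(\Theta=0)$ is one of the $P_\ell$. The determinantal locus $(\Theta=0)$ has no isolated points, so it is the union of the invariant lines. The planar foliations with the analogous property are called convex in \cite{MP}.
\end{rem}

\section{Branches through the singular set}\label{local.sec}

We first express $s_i\eta$ through the restriction of $v$ to its own tangent lines.

\begin{lem}\label{contact.lem}
Let $i\in J$ and $\mu=\mu_i$. If $F_i(x)=0$, then, as polynomials in $\tau$,
$$
\omega(x)\wedge v\bigl(x+\tau v(x)\bigr)\equiv\frac{\tau^{\mu+1}}{\mu+1}\,s_i(x)\,\eta(x)\mod\tau^{\mu+2}.
$$
\end{lem}

Proof. The coefficients are polynomials in $x$, so we may assume that $\omega(x)$, $\eta(x)$ and $s_i(x)$ are all nonzero. Let $c$ be the trajectory with $c(0)=x$. Since $F_i(c(\tau))=\tau\cdot v(F_i)(x)+O(\tau^2)$, the factorization (\ref{theta.say}.2) gives
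$$
c\wedge\dot c\wedge\ddot c=\tau^\mu s_i(x)\eta(x)+O(\tau^{\mu+1}).
\eqno{(\ref{contact.lem}.1)}
$$
Let $\Lambda$ be the span of $x$ and $v(x)$. Choose a complement $\Lambda'$ and write $c=c_1+c_2$ with $c_1\in\Lambda$ and $c_2\in\Lambda'$. By (\ref{contact.lem}.1), $c_2$ is not identically 0. So $c_2=\tau^jz+O(\tau^{j+1})$ for some $j\geq 2$ and $0\neq z\in\Lambda'$. As $c_1\wedge\dot c_1\wedge\ddot c_1=0$, we get
$$
c\wedge\dot c\wedge\ddot c=j(j-1)\tau^{j-2}\,\omega(x)\wedge z+O(\tau^{j-1}).
$$
Thus $j=\mu+2$ and $(\mu+2)(\mu+1)\,\omega(x)\wedge z=s_i(x)\eta(x)$. It follows that $v(c_1)=\dot c+O(\tau^{\mu+2})$, hence
$$
\omega(x)\wedge v(c_1)=\omega(x)\wedge\dot c_2+O(\tau^{\mu+2})
=\frac{\tau^{\mu+1}}{\mu+1}\,s_i(x)\eta(x)+O(\tau^{\mu+2}).
$$
Finally, $c_1=\rho\cdot\bigl(x+\theta v(x)\bigr)$ with $\rho=1+O(\tau)$ and $\theta=\tau+O(\tau^2)$. Since $v$ is homogeneous, the claim follows by using $\theta$ as the parameter. \qed

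\begin{say}[Proof of (\ref{local.prop}.1)]
Let $i\in J$ and let $\gamma$ be a branch of $\Gamma_i$ at $P$, parametrized by $x=x(\zeta)$ with, say, $x_0=1$. Set $\mu=\mu_i$ and $\alpha=\ord_\gamma\omega$. By (\ref{curves.lem}.3), along $\gamma$ we can write $v=ax+\zeta^\alpha z$, where $a$ and $z$ are holomorphic in $\zeta$. Then
$$
\omega\wedge v(x+\tau v)=\zeta^\alpha(1+a\tau)^n\cdot x\wedge z\wedge v(x+\theta z)
\qtq{where}\theta=\frac{\zeta^\alpha\tau}{1+a\tau}.
$$
Expand $x\wedge z\wedge v(x+\theta z)=\sum_j A_j(\zeta)\theta^j$; the $A_j$ are holomorphic. Lemma \ref{contact.lem} shows that $A_j=0$ for $j\leq\mu$ and that
$$
s_i\eta=(\mu+1)\,\zeta^{(\mu+2)\alpha}A_{\mu+1}.
$$
Therefore
$$
\ord_\gamma s_i-\mu_i\ord_\gamma\omega\geq 2\ord_\gamma\omega-\ord_\gamma\eta.
$$
Now sum over $i\in J$ and over the branches, using (\ref{s.say}.1). \qed
\end{say}

\begin{say}[Polars of plane curves]\label{polar.say}
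Let $(\phi(y_1,y_2)=0)$ be a reduced plane curve germ at $P$. Its intersection number with a general polar is
$$
\tsum_\gamma\min\bigl\{\ord_\gamma(\partial\phi/\partial y_1),\ \ord_\gamma(\partial\phi/\partial y_2)\bigr\}.
$$
By classical formulas this number equals $2\delta+(\mbox{multiplicity})-(\mbox{number of branches})$, so it is at least $2\delta$. Here $\delta$ is the local genus drop. It equals $\sum\binom{k}{2}$, where $k$ runs through the multiplicities of the curve at $P$ and at all points infinitely near to $P$. See \cite[Chaps.~3 and 6]{CA}.
\end{say}

\begin{say}[Proof of (\ref{local.prop}.2)]\label{pf2.say}
Set $G:=\prod_{i\in J}F_i$; there is nothing to prove unless $G(P)=0$. Choose an affine chart $x_0=1$ around $P$ with coordinates $y_1,y_2,y_3$ such that $\Pi=(y_3=0)$, and write $G_j=\partial G/\partial y_j$. Let $\gamma$ be a branch of $\Gamma_i$ at $P$, where $i\in J$. Set
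$$
\kappa(\gamma):=\min\{\ord_\gamma G_1,\ \ord_\gamma G_2\}.
$$

We claim that $\ord_\gamma G_3\geq\kappa(\gamma)$. Since $\Pi$ is general, its pull-back to the normalization of the surface $(G=0)$ is a smooth curve that avoids the singular points. This curve is the normalization of $(G=0)\cap\Pi$. So, at the point corresponding to $\gamma$, the normalized surface has local coordinates of the form $(\zeta,y_3)$. Differentiating the identity $G=0$ in these coordinates gives
$$
G_1\frac{\partial y_1}{\partial y_3}+G_2\frac{\partial y_2}{\partial y_3}+G_3=0,
$$
which proves the claim.

By Euler's formula, subtracting a multiple of $x$ from $v$ does not change $v(G)$ or $v(F_i)$ on $\gamma$. Hence (\ref{curves.lem}.3) shows that
$$
\ord_\gamma v(G)\geq\ord_\gamma\omega+\kappa(\gamma)
\qtq{and}
\ord_\gamma v(F_i)\geq\ord_\gamma\omega.
$$
On $\Gamma_i$ we have $v(G)=v(F_i)\cdot G/F_i$, so $s_i$ is a polynomial multiple of $v(G)\,v(F_i)^{\mu_i-1}$ there. Thus
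$$
\ord_\gamma s_i-\mu_i\ord_\gamma\omega\geq\kappa(\gamma).
$$
The $k_p$ are the multiplicities of the reduced plane curve $(G=0)\cap\Pi$. Summing over its branches at $P$ and using Paragraph \ref{polar.say} gives
$$
b(P)\geq\tsum_\gamma\kappa(\gamma)\geq\tsum_{p\to P}k_p(k_p-1).
$$
This completes the proof of Proposition \ref{local.prop}. \qed
\end{say}

\section{Higher dimensions}\label{higher.sec}

Let $v:\C^{M+1}\to\C^{M+1}$ be given by forms of degree $n\geq 2$. Set $v^{(0)}=x$, and obtain $v^{(j+1)}$ by applying the derivation $v$ to the coordinates of $v^{(j)}$. Then $v^{(j)}$ has degree $n_j:=1+j(n-1)$. For $0\leq k<M$ let
$$
Z_k:=\bigl(v^{(0)}\wedge\cdots\wedge v^{(k+1)}=0\bigr)\subset\p^M.
$$
Write $h_a$ for the complete symmetric polynomial of degree $a$.

\begin{prop}\label{higher.prop}
If $\dim Z_k=k$, then $v$ has at most $h_{M-k}(n_0,\dots,n_{k+1})$ invariant $k$-planes in $\p^M$. For $v=(x_0^n,\dots,x_M^n)$ the assumption holds and the bound is attained.
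\end{prop}

Proof. An invariant $k$-plane is contained in $Z_k$, hence it is an irreducible component. Since $Z_k$ has the expected dimension, its degree is $h_{M-k}(n_0,\dots,n_{k+1})$ by the Giambelli--Thom--Porteous formula \cite[Thm.~14.4]{Ful}.

For the power map, $v^{(j)}$ is a nonzero multiple of $(x_i^{n_j})$. As in Example \ref{power.exmp}, $Z_k$ is the union of the spaces spanned by $k+1$ nonzero vectors with disjoint supports whose nonzero entries are $(n-1)$st roots of unity. All of these are invariant. Let $D(a,b)$ be the number of such $b$-dimensional subspaces of $\C^a$; these are the Whitney numbers of the lattices of Dowling \cite{Dow}. Considering the last coordinate gives
$$
D(a,b)=D(a-1,b-1)+n_bD(a-1,b),\qquad D(a,0)=D(a,a)=1.
$$
The numbers $h_{a-b}(n_0,\dots,n_b)$ satisfy the same relations. \qed

\begin{rem}
For lines the bound of Proposition \ref{higher.prop} is $(2^M-1)n^{M-1}$ plus lower terms. Theorem \ref{proj.thm} shows that for foliations on $\p^3$ the assumption on $Z_1$ can be dropped, provided that we count isolated lines. We have not been able to drop it for $M\geq 4$. We also do not determine the largest number of real invariant lines of a real system on $\R^3$ when $n\geq 4$.
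\end{rem}

\end{document}
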